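\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Absolutely continuous spectrum on torsion groups]
{Absolutely continuous spectrum on torsion groups of intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely generated torsion group of intermediate growth
which has a Cayley graph with purely absolutely continuous spectrum. The
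main step is to find a unitary element with a Lebesgue spectral component
in the rational group ring of a permutational wreath product over a
Grigorchuk $p$-group. A second wreath product removes the singular part of
the spectrum. The same group has another Cayley graph whose spectrum is
pure point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral measures of Cayley graphs}
Let $\Gamma$ be a finitely generated group. By a {\sl generating set} we
always mean a finite symmetric one which does not contain the identity
$e$, so that our Cayley graphs have no loops, multiple edges or weights.
The group ring $\C[\Gamma]$ acts on $\ell^2(\Gamma)$ by
$(g\psi)(x)=\psi(xg)$, and $\tau(h)=\langle h\delta_e,\delta_e\rangle$ is
the coefficient of $e$ in $h$. If $h\in\C[\Gamma]$ is self-adjoint or
unitary, its {\sl spectral measure} $\mu_h$ is the probability measure on
the line or on the unit circle with moments $\tau(h^n)$.

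The adjacency operator of the Cayley graph of $\Gamma$ with respect to a
generating set $S$ is $A_S=\sum_{s\in S}s$. We write $\mu_S$ for its
spectral measure. Up to a rescaling, this is the measure attached by
Kesten \cite{Ke} to the simple random walk. Since $A_S$ commutes with left
translations, it has purely absolutely continuous (respectively, pure
point) spectrum exactly when $\mu_S$ is absolutely continuous
(respectively, pure point). Note that if $S_i$ generates $\Gamma_i$, then
$S_1\sqcup S_2$ generates $\Gamma_1\times\Gamma_2$, and
\begin{equation}\label{eq:conv}
\mu_{S_1\sqcup S_2}=\mu_{S_1}*\mu_{S_2}.
\end{equation}

\subsection{Theorems of Grigorchuk--\.Zuk and Grigorchuk--Pittet}
It is a basic problem to understand how the type of $\mu_S$ is constrained
by the algebra and the geometry of $\Gamma$; see \cite[p.~93]{HRV},
\cite[\S1]{GNP} and \cite[\S1]{GP}. For free abelian groups and free
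groups with their standard generators, $\mu_S$ is absolutely continuous.
The opposite behavior was discovered in \cite{GZ}.

\begin{known}\label{A}
The lamplighter group $(\Z/2)\wr\Z$ has a Cayley graph with pure point
spectrum.
\end{known}

This was extended to other wreath products in \cite{DS,LNW}. Grabowski and
Vir\'ag found a weighted adjacency operator on the lamplighter group with
singular continuous spectrum; see the account in \cite{GS}. In the
direction of continuity there is the following result of \cite{GP}.

\begin{known}\label{B}
A finitely generated amenable group which maps onto $\Z$ has a Cayley
graph without $\ell^2$-eigenvalues.
\end{known}

Grigorchuk and Pittet ask when the continuous measures produced by their
method are absolutely continuous. More recently Bordenave \cite{Bo}
obtained a logarithmic modulus of continuity for suitable weighted
operators, again on groups which map onto $\Z$.

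\subsection{Torsion groups of intermediate growth}\label{sec:G}
Elements of infinite order are the obvious source of absolutely continuous
spectrum: the spectral measure of such an element is the Haar measure of
the circle. It is natural to ask whether they are the only source, that is,
{\it whether a Cayley graph of a torsion group can have absolutely
continuous spectrum}.

The torsion groups whose spectra have been studied most are those of
Grigorchuk. Let $p$ be a prime, let $X=X_p$ be the set of sequences
$x=(x_1,x_2,\dots)$ in $\F_p$ with finitely many nonzero terms, and put
$\rho=(0,0,\dots)$. Let $B$ be an elementary abelian group of order $p^2$,
written multiplicatively. Fix a sequence $\omega=(\omega_1,\omega_2,\dots)$
of epimorphisms $B\to\F_p$, of period $p+1$, such that
\begin{equation}\label{eq:cover}
\ker\omega_{k+1}\cup\dots\cup\ker\omega_{k+p+1}=B\quad\text{for all }k\ge0.
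\end{equation}
Let $a$ be the permutation of $X$ which adds $1$ to $x_1$. An element
$b\in B$ acts as follows: if the first nonzero term of $x$ is $x_k$ and
$x_k=1$, then $b$ adds $\omega_k(b)$ to $x_{k+1}$; all other sequences,
including $\rho$, are fixed. The group $G_p=\langle a,B\rangle$ acts
transitively on $X$, and $G_2$ is the first Grigorchuk group. The next
theorem is from \cite{G1,G2}; see also \cite{BS}.

\begin{known}\label{C}
$G_p$ is an infinite $p$-group of intermediate growth.
\end{known}

The spectrum of the standard Cayley graph of $G_2$, and of many related
groups, is known as a set \cite{DG,GNP}. Spectral measures have been
computed for the Schreier graphs of these groups \cite{BG,GNP}, and for
$p=2$ they are absolutely continuous. This property does not pass to the
Cayley graph. Indeed, the kernels of $\sum_{b\in B}b$ and of $1-a$ in
$\ell^2(G_2)$ have von Neumann dimensions $3/4$ and $1/2$, so they
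intersect, and $0$ is an eigenvalue for the standard generating set
$\{a\}\cup B\smallsetminus\{e\}$. As far as we know, no Cayley graph of a
torsion group has been shown to have even a nonzero absolutely continuous
component.

\subsection{The main result}
We answer the question above affirmatively.

\begin{theorem}\label{thm:main}
There exist a finitely generated torsion group $\Gamma$ of intermediate
growth and a generating set $S$ of $\Gamma$ such that $A_S$ has purely
absolutely continuous spectrum.
\end{theorem}

In particular all matrix coefficients of $e^{itA_S}$ tend to zero as
$t\to\infty$. Applying \eqref{eq:conv} to $Q\times\Gamma$, we also obtain

\begin{corollary}
Every finitely generated torsion group $Q$ is a direct factor of a
finitely generated torsion group which has a Cayley graph with purely
absolutely continuous spectrum. If $Q$ has subexponential growth, the
larger group can be taken to have intermediate growth.
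\end{corollary}

\subsection{Two results on wreath products}
If a group $K$ acts on a set $\Omega$, the {\sl permutational wreath
product} with lamp group $H$ is
$$
H\wr_\Omega K=\Big(\bigoplus_{\Omega}H\Big)\rtimes K,\qquad
k\,h^{(x)}k^{-1}=h^{(kx)},
$$
where $h^{(x)}$ is the copy of $h$ at $x\in\Omega$. When $\Omega=X$ we
identify $H$ with its copy at $\rho$. Theorem \ref{thm:main} will be
deduced from two statements. The first creates absolutely continuous
spectrum in the group ring of a torsion group.

\begin{theorem}\label{thm:unitary}
Let $p$ be a sufficiently large prime, let $F=(\Z/2)\wr(\Z/p)$, and let
$W=F\wr_XG_p$. Then there is a unitary $U\in\Q[W]$ such that $\mu_U$ is the
sum of a pure point measure and $\gamma$ times the Haar probability
measure of the circle, where
$$
\gamma\ge1-\frac1{2^{p-1}-1}.
$$
\end{theorem}

The second removes the singular part.

\begin{theorem}\label{thm:pure}
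Let $H$ be a group with a generating set $S_H$ such that the singular part
of $\mu_{S_H}$ has mass less than $1/4$. Let $b,c$ generate the subgroup
$B$ of $G_2$, and let $\zeta$ generate $\Z/5$. Then the Cayley graph of
$(H\wr_XG_2)\times\Z/5$ with respect to
$$
S=S_H\cup\{a,\ b,\ c\zeta,\ c\zeta^{-1}\}
$$
has purely absolutely continuous spectrum.
\end{theorem}

\subsection{Dependence on the generating set}
The conclusion of Theorem \ref{thm:main} does not extend to all generating
sets of our group. In \S\ref{sec:pp} we prove

\begin{theorem}\label{thm:pp}
The group $\Gamma$ constructed in the proof of Theorem \ref{thm:main} also
has a Cayley graph with pure point spectrum.
\end{theorem}

Our arguments use the lamps in an essential way. They do not determine the
spectral type of the Cayley graphs of the groups $G_p$ themselves.

\section{Wreath products over Grigorchuk groups}

\subsection{Random operators}
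We use the correspondence between wreath products and random operators,
versions of which appear in \cite{DS,LNW,KV,Ar}. Let
$h_1,\dots,h_r\in\C[H]$ be commuting self-adjoint elements, and let $\nu$
be their joint spectral measure on $\R^r$ at $\delta_e$. Let
$\xi(x)=(\xi_1(x),\dots,\xi_r(x))$, $x\in\Omega$, be independent with law
$\nu$. Given a noncommutative polynomial $R$ in the elements of $K$ and
the $h_i^{(x)}$, define an operator $R_\xi$ on $\ell^2(K)$ by the
substitution
\begin{equation}\label{eq:subst}
(k\psi)(g)=\psi(gk),\qquad \big(h_i^{(x)}\psi\big)(g)=\xi_i(gx)\,\psi(g).
\end{equation}

\begin{lemma}\label{lem:random}
One has $\tau(R)=\E\langle R_\xi\delta_e,\delta_e\rangle$. Consequently,
if $R$ and the $R_\xi$ are all self-adjoint, or all unitary, then $\mu_R$
is the expectation of the spectral measure of $R_\xi$ at $\delta_e$.
\end{lemma}

\begin{proof}
The operators \eqref{eq:subst} satisfy the relations of $K$ and the
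relations $kh_i^{(x)}=h_i^{(kx)}k$. So we may assume that
$R=h_{i_1}^{(x_1)}\cdots h_{i_n}^{(x_n)}k$. Both sides vanish if $k\ne e$,
and both equal $\E\,\xi_{i_1}(x_1)\cdots\xi_{i_n}(x_n)$ if $k=e$. The
second assertion follows by comparing moments.
\end{proof}

\subsection{Words and their sections}
Since $B$ fixes $\rho$, it commutes with $H$ in $H\wr_XG_p$. We extend each
$\omega_k$ to $B\times H$ by letting it vanish on $H$. A {\sl word} is an
expression
$$
w=(a^{i_1}d_1a^{-i_1})\cdots(a^{i_m}d_ma^{-i_m})\,a^{i_{m+1}},
\qquad d_t\in B\times H,\quad i_t\in\F_p.
$$
We call $d_t$ the {\sl letters} of $w$ and $i_{m+1}$ its {\sl final
exponent}; trivial letters are allowed. The $t$-th letter has
{\sl position} $i_t$ and {\sl cell}
$$
c_t=(a^{i_1}d_1a^{-i_1})\cdots(a^{i_{t-1}}d_{t-1}a^{-i_{t-1}})\,a^{i_t}\rho
\in X,
$$
where the lamps act trivially on $X$. The cells form what is called an
inverted orbit in \cite{BE}.

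For $v\in\F_p$, the {\sl section} $w_v$ is a word in the group built from
the shifted sequence $(\omega_2,\omega_3,\dots)$. Its letters are those
$d_t$ with $i_t=v$, in their original order, placed at the new positions
\begin{equation}\label{eq:pos}
i'_t=\sum_{r<t,\ i_r=v-1}\omega_1(d_r).
\end{equation}
Its final exponent is given by \eqref{eq:pos} with $t=m+1$. Iterating, we
define $w_u$ for each finite string $u$ of digits. Positions, cells and
sections make sense for infinite words as well. We write $(u,x)$ for the
concatenation of $u$ and $x\in X$.

\begin{lemma}\label{lem:sections}
\begin{itemize}
\item[\rm(a)] A letter of $w$ with position $v$ has cell $(v,x)$, where $x$
is its cell in $w_v$.
\item[\rm(b)] The group element represented by $w$ is determined by the
final exponent of $w$ and the elements represented by the $w_v$,
$v\in\F_p$.
\end{itemize}
\end{lemma}

\begin{proof}
The elements $a^ida^{-i}$ preserve each of the $p$ sets
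$\{(v,x):x\in X\}$. Restrict both the permutation and the lamp
configuration to these sets. This embeds the group generated by these
elements in the $p$-th direct power of the wreath product built from the
shifted sequence. By the definition of the action of $B$, the image of
$a^ida^{-i}$ has coordinate $d$ at $i$, coordinate $a^{\omega_1(d)}$ at
$i+1$, and trivial coordinates elsewhere. Hence the coordinate at $v$ of
$wa^{-i_{m+1}}$ is the element represented by $w_v$, which gives (b).
Applying this to the first $t-1$ letters and using $a^v\rho=(v,\rho)$, we
get (a).
\end{proof}

\subsection{Growth}
For $p=2$ the next statement is due to Bartholdi and Erschler \cite{BE}.
We include a proof for all $p$, by Grigorchuk's contraction argument.

\begin{proposition}\label{prop:growth}
If $H$ is finitely generated and has subexponential growth, then so does
$H\wr_XG_p$.
\end{proposition}

\begin{proof}
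Use the generators $a^{\pm1}$ together with those of $B$ and $H$. An
element of the ball of radius $n$ is represented by a word with $m_0\le n$
letters whose $H$-components have total length at most $n$. Pass to the
sections, and in each of them merge consecutive letters with equal
positions into their product. Repeat this procedure. Let $m_k$ be the total
number of letters in the $p^k$ words obtained after $k$ steps, and let
$z_k$ be the number of these letters which lie in $\ker\omega_{k+1}$. By
\eqref{eq:pos}, each change of position within a section requires its own
letter outside this kernel. Therefore
\begin{equation}\label{eq:contract}
m_{k+1}\le m_k-z_k+p^{k+1}.
\end{equation}
Put $r=p+1$. The number of mergers during steps $k+1,\dots,k+r$ is
$\Delta=m_k-m_{k+r}$. At least $m_k-2\Delta$ letters take part in none of
them, and by \eqref{eq:cover} each such letter is counted in one of
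$z_k,\dots,z_{k+r-1}$. Summing \eqref{eq:contract}, we obtain
$m_k-2\Delta\le\Delta+2p^{k+r}$, whence
$$
m_{k+r}\le\tfrac23m_k+p^{k+r}.
$$
Thus for each $\varepsilon>0$ there are $k$ and $C$, independent of $n$,
such that $m_k\le m:=\lfloor\varepsilon n+C\rfloor$. The total length of
the $H$-components is still at most $n$.

Given $\delta>0$, choose $C_\delta\ge1$ such that balls of radius $l$ in
$H$ have at most $C_\delta e^{\delta l}$ elements. By Lemma
\ref{lem:sections}(b), our element is determined by the final exponents at
depths at most $k$, the lengths of the $p^k$ words at depth $k$, and the
positions and values of their letters. So the ball of radius $n$ has at
most
$$
p^{2p^k}\,(m+1)^{p^k}\,p^{3m}\binom{n+m}{m}C_\delta^m\,e^{\delta n}
$$
elements, and the exponential growth rate is at most
$$
\delta+\varepsilon\log(p^3C_\delta)+
\varepsilon\big(1+\log(1+1/\varepsilon)\big).
$$
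Let $\varepsilon\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Percolation of cells}
For $O\subset X$ put $\cO=\{g\in G_p:g\rho\in O\}$. We regard $\cO$ as a
graph in which $g$ is joined to those $ga^i$ and $gb$, $b\in B$, that lie
in $\cO$.

\begin{proposition}\label{prop:clusters}
Let $O$ contain each point of $X$ independently with probability
$q<p^{-2}$. Then almost surely all components of $\cO$ are finite.
\end{proposition}

\begin{proof}
The law of $\cO$ is invariant under left translations, so it is enough to
treat the component of $e$. Each of its elements is represented by a word
$w$, with letters in $B$, all of whose cells lie in $O$. Call a word
{\sl split} if its letters occupy at least two positions.

Suppose that $w_u$ is split, where $u=(v_1,\dots,v_n)$. By \eqref{eq:pos},
the word $w_{(v_1,\dots,v_{n-1})}$ has letters at both positions $v_n$ and
$v_n-1$, and in particular it is split. Continuing, we see that each of the
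words $w_{u_l}$, where
$$
u_l=(v_1,\dots,v_{l-1},v_l-1),\qquad l=1,\dots,n,
$$
contains a letter. The first letter of any word has a cell of the form
$(i,\rho)$. So by Lemma \ref{lem:sections}(a), for each $l$ one of the $p$
points $(u_l,i,\rho)$ belongs to $O$. These $n$ sets of points are
disjoint. The probability that this happens for some $u\in\F_p^n$ is thus
at most $p^n(pq)^n$, which tends to zero.

Hence almost surely there is $n$ such that no $w$ as above has a split
section at depth $n$. A word which is not split represents an element of
the finite set $\langle a\rangle B\langle a\rangle$. By Lemma
\ref{lem:sections}(b), the words $w$ represent only finitely many elements.
\end{proof}

\section{Proof of Theorem \ref{thm:unitary}}
We encode a reversible machine in the group ring, as in the work of Austin
\cite{Au} and Grabowski \cite{Gr} on the Atiyah problem. Lebesgue spectrum
will correspond to runs which never close up. A machine with finite memory
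walking on a torsion group eventually repeats a fixed word, and so its
path is bounded. We therefore let it keep a cyclic counter in each cell,
in the spirit of lattice gases with flipping scatterers \cite{BT}. The
counter in one cell will drive a copy of the whole machine in a
neighboring subtree. A positive proportion of the cells cannot hold a
counter, so we arrange that each copy starts two further copies. The
following lemma provides the program.

\begin{lemma}\label{lem:pattern}
If $p$ is large enough, there are $y_j\in B$, $j\in\F_p$, with the
following property. For every epimorphism $\lambda:B\to\F_p$ there are at
least two $v\in\F_p$ such that the map $j\mapsto\lambda(y_j)$ omits the
value $v-2$ and takes each of the values $v-1$ and $v$ exactly once.
\end{lemma}

\begin{proof}
Choose the $y_j$ independently and uniformly. For fixed $\lambda$, the
number $Z$ of such $v$ has expectation
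$(p-1)(1-3/p)^{p-2}\sim e^{-3}p$. Changing one $y_j$ changes $Z$ by at most
$6$. By the bounded differences inequality \cite{Mc}, the probability that
$Z\le1$ is at most $\exp\big(-2(\E Z-1)^2/(36p)\big)$, which is
exponentially small in $p$. There are fewer than $p^2$ choices of
$\lambda$.
\end{proof}

Fix such a prime $p\ge3$ and such $y_j$, and put $b_j=y_j^{-1}y_{j+1}$. An
{\sl environment} is a map $J:X\to\F_p\cup\{*\}$. An infinite word with
letters $d_t\in B$ and cells $c_t$ {\sl obeys} $J$ if
\begin{equation}\label{eq:obey}
d_t=\begin{cases}e&\text{if }J(c_t)=*,\\
b_{J(c_t)+n_t}&\text{otherwise,}\end{cases}
\qquad\text{where } n_t=\#\{r<t:c_r=c_t\}.
\end{equation}
A digit $v$ is {\sl admissible} for an infinite word if, in its sequence of
positions, $v-2$ never occurs, while $v-1$ and $v$ occur infinitely often
and their occurrences alternate. Note that $v$ and $v-1$ cannot both be
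admissible. The next lemma applies equally to every shift of $\omega$.

\begin{lemma}\label{lem:descent}
Suppose that $w$ obeys $J$ and that $v$ is admissible for $w$. Then
$(v-1,\rho)$ is a cell of $w$, and $w_v$ is an infinite word obeying the
environment $x\mapsto J(v,x)$. If moreover $J(v-1,\rho)\ne*$, then the
positions of $w_v$ are determined by those of $w$ and by $J(v-1,\rho)$, and
$w_v$ has at least two admissible digits.
\end{lemma}

\begin{proof}
Since $v-2$ never occurs, all positions of $w_{v-1}$ are zero by
\eqref{eq:pos}, so all its cells equal $\rho$. By Lemma
\ref{lem:sections}(a), the letters of $w$ with position $v-1$ are exactly
those with cell $(v-1,\rho)$. The same lemma shows that $w_v$ obeys
$x\mapsto J(v,x)$.

Suppose that $j=J(v-1,\rho)\ne*$. By \eqref{eq:obey}, the letters with
position $v-1$ are $b_j,b_{j+1},\dots$ in this order. The $n$-th letter with
position $v$ is preceded by $n-\eta$ of them, where $\eta\in\{0,1\}$
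depends only on which of $v-1$ and $v$ occurs first. The sum
\eqref{eq:pos} telescopes, and the $n$-th position of $w_v$ equals
$$
\omega_1(y_{j+n-\eta})-\omega_1(y_j).
$$
This sequence has period $p$, and Lemma \ref{lem:pattern} with
$\lambda=\omega_1$ provides two admissible digits for it.
\end{proof}

\begin{lemma}\label{lem:escape}
Let the values $J(x)$, $x\in X$, be independent and identically
distributed, and equal to $*$ with probability $\varepsilon<1/2$. Let $w$
be the word with positions $0,1,0,1,\dots$ which obeys $J$. Then $w$ has
infinitely many distinct cells with probability at least
$1-\varepsilon/(1-\varepsilon)$.
\end{lemma}

\begin{proof}
The word $w$ exists and is unique, since $c_t$ depends only on the
positions and on the earlier letters. We define a random tree $\cT$ of
strings $u=(v_1,\dots,v_n)$ such that $v_n$ is admissible for
$w_{(v_1,\dots,v_{n-1})}$. Its root is the string $(1)$; the digit $1$ is
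admissible for $w$ because $p\ge3$. To $u\in\cT$ we attach the point
$$
c(u)=(v_1,\dots,v_{n-1},v_n-1,\rho).
$$
If $J(c(u))=*$, then $u$ has no children. Otherwise its children are
$(u,v)$, where $v$ runs through the two smallest admissible digits of
$w_u$. By Lemma \ref{lem:descent} and induction this is well defined, the
children of $u$ are determined by the values $J(c(u'))$ for $u'=u$ and the
ancestors $u'$ of $u$, and each $c(u)$ is a cell of $w$.

The points $c(u)$, $u\in\cT$, are distinct. This is clear for strings of
equal length. If $u$ has length $n$ and $u'$ is longer, then the first $n$
digits of $c(u')$ form an element of $\cT$. The first $n$ digits of $c(u)$
do not, because $v_n$ and $v_n-1$ are not both admissible.

Explore $\cT$ one generation at a time. Each point at which we read $J$ is
determined by the values read earlier, and has not been read before. Hence
$\cT$ is a Galton--Watson tree in which a vertex has no children with
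probability $\varepsilon$ and two children otherwise. Its extinction
probability is the least root of $t=\varepsilon+(1-\varepsilon)t^2$, namely
$\varepsilon/(1-\varepsilon)$. If $\cT$ is infinite, then $w$ has
infinitely many cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
Write $F=\langle z_i:i\in\F_p\rangle\rtimes\langle s\rangle$, where the
$z_i$ are commuting involutions and $sz_is^{-1}=z_{i+1}$. Then
$$
W=(\Z/2)\wr_\Omega K,\qquad K=\langle s\rangle\wr_XG_p,\qquad
\Omega=X\times\F_p.
$$
Here $G_p$ acts on the first coordinate of $\Omega$, the element $s^{(x)}$
adds $1$ to the second coordinate of the points above $x$, and $z_i$ is the
lamp at $(\rho,i)$.

Let $\sigma$ be the cyclic shift $(\sigma\alpha)_i=\alpha_{i+1}$ of
$\{\pm1\}^{\F_p}$. Since $p$ is prime, it acts freely on the nonconstant
vectors. So there is a map $\phi:\{\pm1\}^{\F_p}\to\F_p\cup\{*\}$ which
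equals $*$ exactly at the two constant vectors and satisfies
$\phi(\sigma\alpha)=\phi(\alpha)+1$ at all others. For $j\in\F_p\cup\{*\}$
put
$$
P_j=\sum_{\phi(\alpha)=j}\ \prod_{i\in\F_p}\frac{1+\alpha_iz_i}{2}\in\Q[F].
$$
These are mutually orthogonal projections with sum $1$, and $P_*$ commutes
with $s$. Define
$$
T=P_*+\sum_{j\in\F_p}P_j\,s\,b_j,\qquad U=T\,a\,T\,a^{-1}.
$$
Since $B$ commutes with $F$, we have $TT^*=P_*+\sum_jP_j=1$. As $T$ lies in
the group algebra of the finite group $F\times B$, it is unitary, and
hence so is $U$.

We apply Lemma \ref{lem:random} with $\xi$ uniformly distributed in
$\{\pm1\}^\Omega$. For $k\in K$ let
$\xi[k]=\big(\xi(k(\rho,i))\big)_{i\in\F_p}$. Then $\xi[ks]=\sigma\xi[k]$,
and $\xi[kb]=\xi[k]$ for $b\in B$. By \eqref{eq:subst} we have
$T_\xi\psi=\psi\circ\theta$, where
$$
\theta(k)=\begin{cases}k&\text{if }\phi(\xi[k])=*,\\
ksb_j&\text{if }\phi(\xi[k])=j\in\F_p.\end{cases}
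$$
In the second case $\phi(\xi[\theta(k)])=j+1$, so $\theta$ is a
permutation of $K$. Thus $U_\xi\psi=\psi\circ\pi$ for the permutation
$\pi(k)=\theta(\theta(k)a)a^{-1}$. The spectral measure of $U_\xi$ at
$\delta_e$ is the Haar measure if the $\pi$-orbit of $e$ is infinite, and
is supported on roots of unity otherwise. So $\mu_U$ has the asserted
form, with $\gamma$ the probability that this orbit is infinite.

To estimate $\gamma$, put $k_1=e$, and let $k_{t+1}=\theta(k_t)a$ for odd
$t$ and $k_{t+1}=\theta(k_t)a^{-1}$ for even $t$. Let $d_t\in B$ be the
image of $k_t^{-1}\theta(k_t)$ in $G_p$, and let $w$ be the word with
letters $d_t$ and positions $0,1,0,1,\dots$. If $g_t$ denotes the image of
$k_t$ in $G_p$, then the cells of $w$ are $c_t=g_t\rho$. Moreover
$k_t=\big(\prod s^{(c_r)}\big)g_t$, the product being over those $r<t$ for
which $\xi[k_r]$ is nonconstant. Hence $\xi[k_t]$ is a cyclic shift of
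$\xi(c_t,\cdot)$, and if this vector is nonconstant the shift is
$\sigma^{n_t}$, with $n_t$ as in \eqref{eq:obey}. In other words, $w$ obeys
the environment $J(x)=\phi(\xi(x,\cdot))$. Its values are independent and
identically distributed, and equal $*$ with probability $2^{1-p}$. If the
$\pi$-orbit of $e$ is finite, then $w$ has finitely many cells. Lemma
\ref{lem:escape} now gives the bound on $\gamma$.
\end{proof}

\section{Proofs of Theorems \ref{thm:pure} and \ref{thm:main}}
By Lemma \ref{lem:random}, the measure in Theorem \ref{thm:pure} is the
density of states of a random Schr\"odinger operator on
$K=G_2\times\Z/5$. Averaging over the potential shows that the singular
spectrum can only come from those cells whose potential is drawn from the
singular part of its law. These cells form finite clusters, so it remains
to exclude finitely supported eigenfunctions. For this we use a height
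function, as in \cite{GP}; a Schreier graph of $G_2$ takes the place of a
homomorphism onto $\Z$.

For a bounded function $V:G_2\to\R$, regarded also as a function on $K$,
put
$$
(L_V\psi)(k)=\psi(ka)+\psi(kb)+\psi(kc\zeta)+\psi(kc\zeta^{-1})+V(k)\psi(k).
$$

\begin{lemma}\label{lem:uc}
$L_V$ has no nonzero finitely supported eigenfunction.
\end{lemma}

\begin{proof}
Let $\iota$ be the involution of $X_2\smallsetminus\{\rho\}$ which changes
the digit following the first $1$. Each of $b,c$ either exchanges $x$ and
$\iota x$ or fixes both. At least one of them exchanges these points,
since the $\omega_k$ are onto. As $G_2$ is transitive on the infinite set
$X_2$, we can enumerate $X_2$ as $\rho_0=\rho,\rho_1,\rho_2,\dots$ so that
$a$ exchanges $\rho_n$ and $\rho_{n+1}$ for even $n$, and $\iota$ does so
for odd $n$. Say that $g\in G_2$ has {\sl height} $n$ if
$g^{-1}\rho=\rho_n$.

Suppose that there is a finitely supported eigenfunction, with eigenvalue
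$\lambda$. A nonzero Fourier coefficient of it along $\Z/5$ is a finitely
supported function $\varphi$ on $G_2$ with
\begin{equation}\label{eq:eigen}
\varphi(ga)+\varphi(gb)+\kappa\varphi(gc)=(\lambda-V(g))\varphi(g),
\qquad g\in G_2,
\end{equation}
where $\kappa=2\cos(2\pi l/5)$ for some integer $l$. In particular
$\kappa\notin\{0,\pm1\}$. Take $g$ of maximal height $n$ in the support of
$\varphi$.

If $n$ is even, then $ga$, $gab$ and $gac$ have height greater than $n$,
and \eqref{eq:eigen} at $ga$ gives $\varphi(g)=0$. Let $n$ be odd. If
exactly one $d\in\{b,c\}$ moves $\rho_n$, then $gd$ and all its neighbors
other than $g$ have height greater than $n$, and \eqref{eq:eigen} at $gd$
gives $\varphi(g)=0$. If both $b$ and $c$ move $\rho_n$, then
\eqref{eq:eigen} at $gb$ and at $gc$ reads
$$
\varphi(g)+\kappa\varphi(gbc)=0,\qquad\varphi(gbc)+\kappa\varphi(g)=0,
$$
and $\varphi(g)=0$ because $\kappa^2\ne1$. Each case contradicts the choice
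of $g$.
\end{proof}

We also need the spectral averaging estimate \cite[\S4]{CH}: if $L$ is a
bounded self-adjoint operator, $\Pi$ is an orthogonal projection of any
rank, $\psi=\Pi\psi$, and $Z\subset\R$ is a Borel set of Lebesgue measure
$|Z|$, then
\begin{equation}\label{eq:average}
\int_\R\big\|\mathbf 1_Z(L+t\Pi)\psi\big\|^2\,dt\le|Z|\,\|\psi\|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
The group in question is $H\wr_XK$, where $\Z/5$ acts trivially on $X$. The
set $S$ is symmetric, and it generates because $(c\zeta)^5=c$. By Lemma
\ref{lem:random}, $\mu_S$ is the expected spectral measure at $\delta_e$ of
$L_V$, where $V(g)=\xi(g\rho)$ and the $\xi(x)$ are independent with law
$\mu_{S_H}$. Write
$$
\mu_{S_H}=(1-q)\nu_{\rm ac}+q\nu_{\rm s},\qquad q<1/4,
$$
with probability measures $\nu_{\rm ac}$ and $\nu_{\rm s}$, the former
absolutely continuous. We sample $\xi$ in two stages. First choose a set
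$O$ containing each point of $X$ independently with probability $q$. Then
draw $\xi(x)$ from $\nu_{\rm s}$ if $x\in O$ and from $\nu_{\rm ac}$
otherwise. Put $\widetilde\cO=\{k\in K:k\rho\in O\}$. By Proposition
\ref{prop:clusters}, almost surely all components of $\widetilde\cO$ in the
Cayley graph of $K$ with respect to $\{a,b,c\zeta^{\pm1}\}$ are finite.

Fix a Borel set $Z$ with $|Z|=0$, and let $\cV$ be the range of
$\mathbf 1_Z(L_V)$. Let $k\in K$ and $x=k\rho$. Condition on $O$, assuming
$x\notin O$, and on the values of $\xi$ away from $x$. Then
$L_V=L+\xi(x)\Pi$, where $L$ is fixed, $\Pi$ is the projection onto the
functions supported in $\{k':k'\rho=x\}$, and $\xi(x)$ has an absolutely
continuous law. By \eqref{eq:average}, $\mathbf 1_Z(L_V)\delta_k=0$ almost
surely. As $K$ is countable, almost surely every function in $\cV$ is
supported in $\widetilde\cO$.

Fix a sample with these two properties. Let $C$ be a component of
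$\widetilde\cO$ and let $\psi\in\cV$. We claim that
\begin{equation}\label{eq:cut}
L_V(\mathbf 1_C\psi)=\mathbf 1_C\,L_V\psi.
\end{equation}
At the points of $\widetilde\cO$ this holds because $\psi$ vanishes outside
$\widetilde\cO$. If $k\notin\widetilde\cO$, then $kb$ and $kc\zeta^{\pm1}$
are not in $\widetilde\cO$ either. Since $L_V\psi\in\cV$, we get
$0=(L_V\psi)(k)=\psi(ka)$. So $\psi$ vanishes at $k$ and at all its
neighbors, and both sides of \eqref{eq:cut} vanish at $k$.

By \eqref{eq:cut}, $\mathbf 1_C\cV$ is a finite-dimensional
$L_V$-invariant space of finitely supported functions. By Lemma
\ref{lem:uc} it is zero. This holds for all $C$, so $\cV=0$ almost surely,
and $\mu_S(Z)=0$.
\end{proof}

To combine the two theorems we must turn an element of a group ring, whose
coefficients may be negative, into part of an adjacency operator.

\begin{proof}[Proof of Theorem \ref{thm:main}]
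Take $W$ and $U$ from Theorem \ref{thm:unitary}. A positive integer
multiple $h=\sum n_gg$ of $U+U^*$ has integer coefficients
$n_g=n_{g^{-1}}$, and $\mu_h$ has a nonzero absolutely continuous part.
Let $\Sigma$ be a generating set of $W$ which contains all $g\ne e$ with
$n_g\ne0$. Let $E$ be an elementary abelian $2$-group with
$|E|\ge2\max|n_g|$, and let $\chi$ be a nontrivial character of $E$. For
$g\in\Sigma$ choose nonempty sets $E_g=E_{g^{-1}}\subset E$ with
$\sum_{v\in E_g}\chi(v)=n_g$. Then
$$
S_0=\{gv:g\in\Sigma,\ v\in E_g\}\cup\big(E\smallsetminus\{e\}\big)
$$
is a generating set of $W\times E$. The Fourier transform along $E$
decomposes $A_{S_0}$ into $|E|$ operators on $\ell^2(W)$, and $\mu_{S_0}$
is the average of their spectral measures. The operator corresponding to
$\chi$ is $h-n_e-1$. Hence the singular part of $\mu_{S_0}$ has mass
$q_0<1$.

Choose $N\ge3$ with $q_0^N<1/4$, and let $H=(W\times E)^N$. By
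\eqref{eq:conv}, $H$ has a generating set whose spectral measure has
singular part of mass at most $q_0^N$. By Theorem \ref{thm:pure}, the group
\begin{equation}\label{eq:Gamma}
\Gamma=\Big(\big((F\wr_{X_p}G_p)\times E\big)^N\wr_{X_2}G_2\Big)\times\Z/5
\end{equation}
has a Cayley graph with purely absolutely continuous spectrum. Direct sums
and extensions of torsion groups are torsion, so $\Gamma$ is a torsion
group by Theorem \ref{C}. It has subexponential growth by two applications
of Proposition \ref{prop:growth}. Its growth is not polynomial, since it
maps onto $G_2$.
\end{proof}

\section{Pure point spectrum}\label{sec:pp}
Here we follow the percolation argument of Lehner, Neuhauser and Woess
\cite{LNW}, with Proposition \ref{prop:clusters} in place of subcritical
Bernoulli percolation on a Cayley graph.

\begin{proposition}\label{prop:pp}
Let $H$ be a group with a generating set $S_H$ such that $\mu_{S_H}$ is
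pure point; the trivial group is allowed. Let $D$ be a finite group with
$|D|>p^2$. Then $(H\times D)\wr_XG_p$ has a Cayley graph with pure point
spectrum.
\end{proposition}

\begin{proof}
Let $S$ consist of the elements
$$
da^id'\quad(i\ne0),\qquad db\quad(b\in B),\qquad dh\quad(h\in S_H),
$$
where $d,d'\in D$, with the identity removed. This is a generating set. The
listed elements are distinct, since $a^i\rho\ne\rho$ for $i\ne0$. With
$P=|D|^{-1}\sum_{d\in D}d$ we therefore have
$$
A_S+1=|D|^2\sum_{i\ne0}Pa^iP+|D|\,P\Big(\sum_{b\in B}b+A_{S_H}\Big)P.
$$
Apply Lemma \ref{lem:random} to the commuting pair $P$, $A_{S_H}$. The
projection $P$ becomes multiplication by the indicator of $\cO$, where $O$
contains each point of $X$ independently with probability
$|D|^{-1}<p^{-2}$. So $(A_S+1)_\xi$ vanishes on the functions supported
outside $\cO$, and by Proposition \ref{prop:clusters} it is almost surely a
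direct sum of finite matrices on $\ell^2(\cO)$. The values substituted for
$A_{S_H}$ almost surely lie in the countable set of atoms of $\mu_{S_H}$.
Hence these matrices belong to a fixed countable family, and $\mu_S$ is
carried by a countable set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pp}]
Since $|F|=2^pp>p^2$, Proposition \ref{prop:pp} with trivial $H$ gives a
Cayley graph of $W$ with pure point spectrum. By \eqref{eq:conv}, the group
$W^N$ has one too. Apply Proposition \ref{prop:pp} again, now for the prime
$2$, with $W^N$ in the role of $H$ and with $D=E^N$; here $|D|\ge8$ because
$N\ge3$. A last application of \eqref{eq:conv} accounts for the factor
$\Z/5$ in \eqref{eq:Gamma}.
\end{proof}

\end{document}
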